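\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pfstep}[1]{\smallskip\noindent{\it #1.}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathfrak D}
\newcommand{\rd}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
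\newcommand{\calU}{\mathcal U}
\newcommand{\calX}{\mathcal X}
\newcommand{\Tf}{T_{\mathrm{final}}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of nonlinear phase mixing]{A short proof of nonlinear phase mixing\\ for the Vlasov--Poisson system\\ under an external Kepler potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaturvedi and Luk proved that a small, spherically symmetric, self-gravitating gas on bound orbits around a point mass undergoes phase mixing for a long time, assuming only finite regularity. We give a short and self-contained proof of their theorem, with fewer derivatives and a slightly better decay rate.

We absorb the self-consistent potential into the angular momentum, so that the nonlinear problem can be treated in the fixed action angle variables of the Kepler problem. Commuting with the Kepler scaling then reduces the a priori estimates to Gr\"onwall's inequality and the bound for a single echo term. Decay is deduced afterwards from the fact that the orbital frequencies stay away from zero.
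\end{abstract}

\maketitle

\section{Introduction}

We study the Vlasov--Poisson system in the field of a unit point mass at the origin:
\begin{equation}\label{eq:VP}
\rd_s f+v\cdot\nabla_x f-\nabla_x\Big(-\frac1{|x|}+\varphi\Big)\cdot\nabla_v f=0,\qquad
\varphi=\Delta^{-1}\int_{\R^3}f\ud v,\qquad f|_{s=0}=\fin.
\end{equation}
Here $x\in\R^3\setminus\{0\}$, $v\in\R^3$, and $\varphi$ is the Newtonian potential of the gas, which vanishes at infinity.

Particles of negative energy do not disperse. However, orbits with different energies have different periods, and the resulting phase mixing makes $\rd_s\varphi$ decay. Chaturvedi and Luk \cite{CL} showed that, in spherical symmetry, this persists for the nonlinear system up to time $\ep^{-1}(\log\frac1\ep)^{-2}$ for data of size $\ep$. The purpose of this paper is to give a simpler proof of their result.

\begin{definition}\label{def:variables}
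\begin{enumerate}
\item Let $r=|x|$, $w=x\cdot v/|x|$ and $L=|x\times v|^2$. A function of $(x,v)$ is \textbf{spherically symmetric} if it is a function of $(r,w,L)$.
\item The \textbf{energy} at time $s$ is $H=\frac{w^2}2+\frac L{2r^2}-\frac1r+\varphi(s,r)$.
\item Fix a time $T$, and consider the radial motion in the static potential $-\frac1r+\varphi(T,r)$. On a non-constant periodic orbit, the \textbf{angle} $Q_T(r,w,L)\in\T:=\R/2\pi\mathbb Z$ is the time elapsed since the pericenter, multiplied by $2\pi$ and divided by the period.
\end{enumerate}
\end{definition}

\begin{theorem}[Long-time nonlinear phase mixing]\label{thm:main}
Let $\mathfrak c_0,\mathfrak h_0,\mathfrak l_1,\mathfrak l_2>0$ and let $N\geq3$ be an integer. There are $\delta,\ep_0>0$, depending only on these parameters, with the following property. Let $0<\ep\leq\ep_0$, and let $\fin\in C^{N+1}$ be spherically symmetric, with
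\begin{equation}\label{eq:support}
\supp\fin\subset\Big\{-\frac1{2L}+\mathfrak c_0\leq H|_{s=0}\leq-\mathfrak h_0,\ \ \mathfrak l_1\leq L\leq\mathfrak l_2\Big\}
\end{equation}
and
\begin{equation}\label{eq:size}
\sup_{x,v}\sum_{|\alpha|+|\beta|\leq N+1}|\rd_x^\alpha\rd_v^\beta\fin|\leq\delta\ep.
\end{equation}
Set $\Tf=\ep^{-1}(\log\frac1\ep)^{-2}$. Then the following statements hold for $0\leq s\leq\Tf$, with implicit constants depending only on $\mathfrak c_0,\mathfrak h_0,\mathfrak l_1,\mathfrak l_2,N$.
\begin{enumerate}
\item (Existence) The solution of \eqref{eq:VP} exists and is of class $C^{N+1}$.
\item (Growth of derivatives) For $|\alpha|+|\beta|\leq N$,
\[
\sup_{x,v}|\rd_x^\alpha\rd_v^\beta f|\ls\delta\ep\jap s^{|\alpha|+|\beta|}.
\]
\item (Estimates in future-defined action angle variables) The functions $(Q_{\Tf},H,M=L)$ are coordinates on a neighborhood of $\supp f(s)$ in $(r,w,L)$-space. In these coordinates, for $i_1+i_2+i_3\leq N$,
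\[
\sup|\rd_{Q_{\Tf}}^{i_1}\rd_H^{i_2}\rd_M^{i_3}f|\ls\delta\ep\jap s^{i_2}.
\]
\item (Decay) For $0\leq j\leq N$,
\[
\sup_{r>0}|\rd_r^j\rd_s\varphi(s,r)|\ls\delta\ep\jap s^{-\min\{N-j+2,\,N+1\}}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Relation to \cite{CL}]
Theorem~\ref{thm:main} contains the main result of Chaturvedi and Luk, \cite[Theorem~1.4]{CL}, with the same time scale and the same coordinates. There one has $N\geq8$, and the exponent in (4) is $\min\{N-j+2,N\}$. No result of \cite{CL} is used below. We do not revisit the linear theorem outside symmetry that is also proved there.
\end{remark}

\begin{remark}[The logarithms]
We do not remove the two logarithms in $\Tf$. Both come from one elementary integral, in Lemma~\ref{lem:echo}. All the other estimates only need the time to be a small multiple of $\ep^{-1}$.
\end{remark}

\subsection{Ideas of proof}

In what follows $t=s+1$ and $K=N+1$.

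\subsubsection{Shifting the angular momentum}
As observed in \cite{CL}, the full energy $H$ should be one of the coordinates, because it changes only through $\rd_t\varphi$. In \cite{CL} this leads to action angle variables that depend on the solution, and these have to be estimated to high order. We use instead the identity
\[
H=\frac{w^2}2+\frac{\lambda}{2r^2}-\frac1r,\qquad\lambda=L+2r^2\varphi(t,r).
\]
It says that $H$ is the \emph{Kepler} energy of the point $(r,w,\lambda)$. The shift $L\mapsto\lambda$ is explicit and does not change velocity integrals. After the shift we use the classical Kepler angle $q$, the frequency $\om=(-2H)^{3/2}$ and $l=\lambda$. The Vlasov operator becomes $\rd_t+\om\rd_q$ plus a perturbation which is linear in $\varphi$, and whose $\rd_\om$ component is a multiple of $\rd_t\varphi$.

\subsubsection{Commuting with the scaling}
The vector field used in \cite{CL} corresponds to $\rd_\om+t\rd_q$. It acts on the potential like $t\rd_r$, and so its high powers grow. We commute instead with
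\[
Y=t\rd_t-\om\rd_\om,
\]
which generates the scaling of the Kepler problem up to the harmless term $\frac23l\rd_l$. The two fields are proportional on solutions of the linear equation. On the potential, however, $Y$ acts through $t\rd_t$ and $\rd_r$, and the derivatives $(t\rd_t)^i\rd_r^j\varphi$ stay bounded. In particular the non-decaying part of $\varphi$ needs no special treatment. Gr\"onwall's inequality then controls, for $t\leq\ep^{-1}$, all derivatives of order at most $K$ formed from $\rd_t,\rd_q,\rd_l,Y$, with the single exception of $Y^K$.

\subsubsection{The echo term}
The equation for the $Y^K$ derivative contains one term that is too large by a factor of $t$. We only need its velocity average, and there the factor is recovered up to $\log^2t$. The reason is that two particles whose frequencies differ by $2\pi/\sigma$, and which are close at time $t$, were also close at time $t-\sigma$. This is the only resonance analysis in the proof.

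\subsubsection{Decay from the frequency gap}
The bootstrap argument yields $|\rd_t^{K-j}\rd_r^jJ|\ls\delta\ep\,t^{j-K}$ for the radial current $J$. In a static potential, $J$ has no time frequencies near zero, and such a function is controlled by its high derivatives. Applying this locally in time gives the same decay for $\rd_r^jJ$, and hence (4). The angle $Q_T$ appears only at this stage, after the bootstrap is closed, and it is given by a one-line formula.

\subsection{Related works}

\subsubsection{Phase mixing for trapped orbits}
The closest work is \cite{CL}. Besides the theorem itself, we take from it the use of the full energy as a coordinate and the integration by parts in the angular momentum (Lemma~\ref{lem:moments}). Linear results include \cite{RS,CL1D,HRSS} for transport equations and \cite{HS} for the linearization at steady states. On the nonlinear side, Eo \cite{Eo} treats the Einstein--Vlasov system near Schwarzschild spacetime using dynamical action angle variables. Faou, Rousset and Seetohul \cite{FRS} treat inhomogeneous states of the Vlasov--HMF model using modulated ones. Fixed Kepler variables were used for a repulsive point charge, where the orbits are unbounded, by Pausader and Widmayer \cite{PW}.

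\subsubsection{Landau damping}
Estimating the density separately from the distribution function, and integrating a resonant kernel in time, are ideas from the theory of Landau damping \cite{MV,BMM,GNR}; see \cite{CLN} for a version with vector fields. Lemma~\ref{lem:echo} is an estimate of this kind. For the role of echoes in finite regularity, see \cite{B}.

\subsubsection{Classical tools}
Commutation with a scaling field belongs to Klainerman's vector field method \cite{K}, which Smulevici \cite{S} adapted to the Vlasov--Poisson system. That a function with a spectral gap is bounded by its derivatives is Bohr's inequality \cite{Bohr,Hor}; we prove the localized version that we need. The shift of $L$ is modeled on the classical fact, behind Newton's theorem on revolving orbits, that a potential $c/r^2$ can be absorbed into the angular momentum.

\subsection{Outline of the paper}
In \textbf{Section~\ref{sec:setup}} we introduce the shifted variables, and in \textbf{Section~\ref{sec:boot}} we state the bootstrap theorem. \textbf{Section~\ref{sec:transport}} contains the commutator estimates. In \textbf{Section~\ref{sec:density}} we bound the echo term and close the bootstrap. Decay is proved in \textbf{Section~\ref{sec:decay}}, and the proof of Theorem~\ref{thm:main} is completed in \textbf{Section~\ref{sec:end}}.

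\section{Proof of Theorem~\ref{thm:main}: setup and the shifted variables}\label{sec:setup}

We write
\[
K=N+1\geq4,\qquad\eta=\delta\ep,\qquad t=s+1,\qquad T_*=2\Tf+2,
\]
and regard all functions as functions of $t\geq1$. \textbf{Implicit constants depend only on $\mathfrak c_0,\mathfrak h_0,\mathfrak l_1,\mathfrak l_2,N$, and never on $\delta\leq1$ or $\ep$.} We take $\ep_0$ small. Note that
\begin{equation}\label{eq:time}
\ep T_*\log^2(2T_*)\ls1,\qquad\hbox{and}\qquad\ep T_*\to0\ \hbox{ as }\ep\to0.
\end{equation}

We use the classical local theory in the following form. For $1\leq k\leq\infty$, spherically symmetric $C^k$ data with compact support in $\{x\neq0\}$ give rise to a unique $C^k$ solution. It is spherically symmetric, and it can be continued as long as its support stays in a compact subset of $\{x\neq0\}\times\R^3$. (See \cite{Batt,Rein}. On such a set the external field is smooth and does not affect the argument.) \textbf{Until Section~\ref{sec:end} we assume that $\fin$ is smooth.}

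\subsection{The equations in spherical symmetry}
Since $\mathrm dv=\pi r^{-2}\ud w\ud L$ on spherically symmetric functions, \eqref{eq:VP} becomes
\begin{equation}\label{eq:radial}
\rd_tf+w\rd_rf+\Big(\frac L{r^3}-\frac1{r^2}-\rd_r\varphi\Big)\rd_wf=0,\qquad\rd_r(r^2\rd_r\varphi)=\varrho,
\end{equation}
where the radial density and current are
\[
\varrho=\pi\iint f\ud w\ud L,\qquad J=\pi\iint wf\ud w\ud L.
\]
Integrating the first equation gives $\rd_t\varrho+\rd_rJ=0$. Therefore
\begin{equation}\label{eq:field}
\varphi=-\int_0^\infty\frac{\varrho(t,r')}{\max\{r,r'\}}\ud r',\qquad
\rd_r\varphi=\frac1{r^2}\int_0^r\varrho(t,r')\ud r',\qquad
\rd_t\varphi=\int_r^\infty\frac{J(t,r')}{r'^2}\ud r'.
\end{equation}

\begin{lemma}\label{lem:data}
The support of $\fin$ lies in a fixed compact subset of $\{r>0,\,L>0\}$. In the variables $(r,w,L)$ we have $\|\rd_t^if(1)\|_{C^{K-i}}\ls\eta$ for $0\leq i\leq K$.
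\end{lemma}

\begin{proof}
As $\varphi(1,\cdot)$ is bounded and vanishes at infinity, \eqref{eq:support} shows that the support is compact. To make this uniform, let $\mathfrak m=\pi\iiint|\fin|\ud r\ud w\ud L$, so that $|\varphi(1,r)|\leq\mathfrak m/r$. On the support,
\[
\frac{w^2}2+\frac{\mathfrak l_1}{2r^2}+\mathfrak h_0\leq\frac{1+\mathfrak m}r.
\]
Hence $\mathfrak m\ls\eta\int_0^{(1+\mathfrak m)/\mathfrak h_0}\sqrt{(1+\mathfrak m)/r}\ud r\ls\eta(1+\mathfrak m)$. Thus $\mathfrak m\ls\eta$, and the first claim follows.

On this compact set, the map $(x,v)\mapsto(r,w,L)$ is smooth and has the smooth right inverse $x=(r,0,0)$, $v=(w,\sqrt L/r,0)$. So the case $i=0$ is \eqref{eq:size}. The other cases follow by induction from \eqref{eq:radial} and \eqref{eq:field}.
\end{proof}

\subsection{The Kepler variables}
Let $\calO=\{(\om,l):\om>0,\ 0<l<\om^{-2/3}\}$. For $(q,\om,l)\in\T\times\calO$, let $\mathsf e=(1-l\om^{2/3})^{1/2}\in(0,1)$, solve Kepler's equation $q=\zeta-\mathsf e\sin\zeta$ for $\zeta$, and put
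\[
r=\om^{-2/3}(1-\mathsf e\cos\zeta),\qquad rw=\om^{-1/3}\mathsf e\sin\zeta,\qquad\lambda=l.
\]
This is the usual parametrization of the non-circular Kepler ellipses; see, for example, \cite[Chapter~3]{BT}. It is a diffeomorphism onto an open subset of $(r,w,\lambda)$-space, which we identify with $\T\times\calO$. One checks directly that
\begin{equation}\label{eq:Kepler}
\frac{w^2}2+\frac\lambda{2r^2}-\frac1r=-\frac{\om^{2/3}}2,\qquad
w\rd_r+\Big(\frac\lambda{r^3}-\frac1{r^2}\Big)\rd_w=\om\rd_q.
\end{equation}
Here and below, $(\rd_r,\rd_w,\rd_\lambda)$ and $(\rd_q,\rd_\om,\rd_l)$ are the coordinate vector fields of the two systems. In particular $\rd_\lambda\neq\rd_l$. The first identity gives $\rd_\lambda\om\neq0$. The velocity $w$ has the sign of $\sin q$, and the reflection $w\mapsto-w$ is the map $q\mapsto-q$.

\subsection{Shifting the angular momentum}
Define
\[
u=2r^2\varphi,\qquad\lambda=L+u(t,r),\qquad g(t,r,w,\lambda)=f(t,r,w,\lambda-u(t,r)).
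\]
By \eqref{eq:Kepler}, we have $\om=(-2H)^{3/2}$. Moreover,
\begin{equation}\label{eq:moments.g}
\varrho=\pi\iint g\ud w\ud\lambda,\qquad J=\pi\iint wg\ud w\ud\lambda.
\end{equation}

\begin{proposition}\label{prop:shift}
In the shifted variables, the transport operator in \eqref{eq:radial} is
\[
\rd_t+\om\rd_q+(\rd_ru)V+(\rd_tu)\rd_\lambda,\qquad\hbox{where }V=w\rd_\lambda-\frac1{2r^2}\rd_w.
\]
The vector field $V$ satisfies $V\om=0$.
\end{proposition}

\begin{proof}
Along a characteristic, $\dot r=w$, $\dot\lambda=w\rd_ru+\rd_tu$, and
\[
\dot w=\frac{\lambda-u}{r^3}-\frac1{r^2}-\rd_r\Big(\frac u{2r^2}\Big)=\frac\lambda{r^3}-\frac1{r^2}-\frac{\rd_ru}{2r^2}.
\]
Both claims now follow from \eqref{eq:Kepler}.
\end{proof}

Let $\calC_0\subset\calO$ be the compact set of pairs $((-2H)^{3/2},L)$ allowed by \eqref{eq:support}. Fix compact sets $\calC_1,\calC_2\subset\calO$ such that each $\calC_i$ lies in the interior of $\calC_{i+1}$, and put $\calK_i=\T\times\calC_i$. Fix a smooth function $\chi(\om,l)$ which equals $1$ on $\calC_1$ and is supported in the interior of $\calC_2$. Let $I\subset(0,\infty)$ be a compact interval containing the values of $r$ on $\calK_2$. Define
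\[
\D=\D_0+P,\qquad\D_0=\rd_t+\om\rd_q,\qquad P=\chi\,\big((\rd_ru)V+(\rd_tu)\rd_\lambda\big).
\]
The flow of $\D$ preserves $\calK_2$, and $\D g=0$ as long as $g$ is supported in $\calK_1$. Since $V\om=0$, we can write
\begin{equation}\label{eq:P}
P=\sum_{n=1}^3p_nW_n,\qquad(W_1,W_2,W_3)=(\rd_q,\rd_l,\om\rd_\om),\qquad p_3=b\,\rd_tu,
\end{equation}
where $b=\chi\,\om^{-1}\rd_\lambda\om$. The coefficients $p_1$ and $p_2$ are linear combinations of $\rd_ru$ and $\rd_tu$, with fixed smooth coefficients supported in $\calK_2$.

\section{Proof of Theorem~\ref{thm:main}: the bootstrap assumptions}\label{sec:boot}

Let $1\leq T\leq T_*$. We assume that the solution exists on $[1,T]$ and that, for all $t\in[1,T]$,
\begin{gather}
\supp g(t)\subset\calK_1,\label{eq:BA1}\\
\sum_{i+j\leq K}t^i\big(\|\rd_t^i\rd_r^j\varrho(t)\|_{L^\infty}+\|\rd_t^i\rd_r^jJ(t)\|_{L^\infty}\big)\leq\ep.\label{eq:BA2}
\end{gather}

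\begin{theorem}\label{thm:boot}
Suppose that \eqref{eq:BA1} and \eqref{eq:BA2} hold on $[1,T]$. Then, on $[1,T]$, the support of $g(t)$ is within distance $O(\ep\log T_*)$ of $\calK_0$, and the left-hand side of \eqref{eq:BA2} is $O(\eta)$.
\end{theorem}

The proof is completed in Section~\ref{sec:close}. By \eqref{eq:BA1}, $\varrho$ and $J$ are supported in $I$. So \eqref{eq:field} and \eqref{eq:BA2} give, on $[1,T]\times I$,
\begin{equation}\label{eq:u}
|\rd_t^i\rd_r^ju|\ls\ep\,t^{-\min\{i,K\}}\qquad\hbox{for }i+j\leq K+2,\ i\leq K+1.
\end{equation}
Here we used the first two formulas in \eqref{eq:field} for $i\leq K$, and the third for $i=K+1$. Thus only the highest time derivative lacks a power of $t$. We give it a name:
\begin{equation}\label{eq:Psi}
\Psi=t^K\rd_t^{K+1}u,\qquad|\Psi|+|\rd_r\Psi|\ls\ep.
\end{equation}
By Lemma~\ref{lem:data} and \eqref{eq:field}, we also have
\begin{equation}\label{eq:g.data}
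\|g(1)\|_{C^K}\ls\eta,\qquad\supp g(1)\hbox{ is within distance $O(\eta)$ of }\calK_0.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}: estimates for the transport equation}\label{sec:transport}

Recall that $Y=t\rd_t-\om\rd_\om$. For a multi-index $\alpha$, let $\Gamma^\alpha=\rd_t^{\alpha_1}\rd_q^{\alpha_2}\rd_l^{\alpha_3}Y^{\alpha_4}$. The fields $\rd_t,\rd_q,\rd_l$ commute with $\D_0$, the fields $W_n$ commute with every $\Gamma^\alpha$, and
\begin{equation}\label{eq:comm}
\D_0Y=(Y+1)\D_0,\qquad\rd_tY=(Y+1)\rd_t.
\end{equation}

\begin{proposition}\label{prop:transport}
Let $T\leq T_*$, and let $u$ be any smooth function satisfying \eqref{eq:u}. Let $h$ be a smooth solution of $\D h=0$ on $[1,T]$, supported in $\calK_2$. Let $1\leq k\leq K$ and $\mathfrak a=\|h(1)\|_{C^k}$. Then:
\begin{enumerate}
\item $|\Gamma^\alpha h|\ls\mathfrak a$ for $|\alpha|\leq k$ and $\Gamma^\alpha\neq Y^K$.
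\item If $k=K$, then $|Y^Kh|\ls\mathfrak at$ and $\D Y^Kh=-t\,b\Psi\,\rd_th+O(\ep\mathfrak a)$.
\item $|\rd_q^{i_1}\rd_\om^{i_2}\rd_l^{i_3}h|\ls\mathfrak at^{i_2}$ for $i_1+i_2+i_3\leq k$.
\item $|\rd_q^jPh|\ls\ep\mathfrak a$ and $|\rd_q^j(\rd_\om+t\rd_q)h|\ls\mathfrak a$ for $j\leq k-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\pfstep{Step~1: The coefficients}
Let $|\beta|\leq K$, and let $c$ be a fixed smooth function of $(q,\om,l)$. For a function $\psi(t,r)$, the derivative $\Gamma^\beta(c\psi)$ is a sum of terms
\[
c'\,t^m\rd_t^i\rd_r^j\psi,\qquad i+j\leq|\beta|,\quad m\leq\min\{i,\beta_4\},
\]
with $c'$ smooth. By \eqref{eq:u}, such a term is $O(\ep)$ if $\psi=\rd_ru$. If $\psi=\rd_tu$, it is $O(\ep/t)$ unless $m=i=K$. This last case occurs only for $\Gamma^\beta=Y^K$, and the term is then $c\Psi$. Hence
\begin{equation}\label{eq:coeff}
|\Gamma^\beta p_1|+|\Gamma^\beta p_2|\ls\ep,\qquad
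\Gamma^\beta p_3=\begin{cases}O(\ep/t)&\hbox{if }\Gamma^\beta\neq Y^K,\\ b\Psi+O(\ep/t)&\hbox{if }\Gamma^\beta=Y^K.\end{cases}
\end{equation}

\pfstep{Step~2: Gr\"onwall's inequality}
Let $\calE(t)$ be the sum of $\|\Gamma^\alpha h(t)\|_{L^\infty}$ over $|\alpha|\leq k$, where the term with $\Gamma^\alpha=Y^K$, if present, is divided by $t$. Using the equation to eliminate time derivatives, we get $\calE(1)\ls\mathfrak a$. For $|\gamma|\leq k-1$, the identity $W_3=t\rd_t-Y$ and \eqref{eq:comm} give
\begin{equation}\label{eq:W}
|W_1\Gamma^\gamma h|+|W_2\Gamma^\gamma h|+t^{-1}|W_3\Gamma^\gamma h|\ls\calE.
\end{equation}
Since $\D_0h=-Ph$, \eqref{eq:comm} also gives $\D_0\Gamma^\alpha h=-\rd_t^{\alpha_1}\rd_q^{\alpha_2}\rd_l^{\alpha_3}(Y+1)^{\alpha_4}(Ph)$. We expand by the Leibniz rule and move the term $P\Gamma^\alpha h$ to the left:
\[
\D\Gamma^\alpha h=-\sum_{n=1}^3\ \sum_{\beta+\gamma\leq\alpha,\ \gamma\neq\alpha}C_{\alpha\beta\gamma}\,(\Gamma^\beta p_n)\,W_n\Gamma^\gamma h,
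\]
with constants $C_{\alpha\beta\gamma}$ satisfying $C_{\alpha\alpha0}=1$. By \eqref{eq:coeff} and \eqref{eq:W}, every term is $O(\ep\calE)$, except the one with $n=3$ and $\Gamma^\beta=Y^K$. Thus $\D\Gamma^\alpha h=O(\ep\calE)$ for $\Gamma^\alpha\neq Y^K$, while
\[
\D Y^Kh=-b\Psi\,(t\rd_th-Yh)+O(\ep\calE)=-t\,b\Psi\,\rd_th+O(\ep\calE)=O(\ep t\calE).
\]
Integrating along characteristics, we obtain $\calE(t)\leq\calE(1)+C\ep\int_1^t\calE$. As $\ep T\leq1$, it follows that $\calE\ls\mathfrak a$. This proves (1) and (2).

\pfstep{Step~3: The remaining bounds}
The operator $(\om\rd_\om)^i=(t\rd_t-Y)^i$ is a linear combination of the operators $t^m\rd_t^mY^{m'}$ with $m+m'\leq i$. So (3) follows from (1) and (2). The first bound in (4) follows from (3) and \eqref{eq:coeff}. The second follows from the first, from (1), and from the identity
\[
\om(\rd_\om+t\rd_q)h=t\D_0h-Yh=-tPh-Yh.\qedhere
\]
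\end{proof}

\section{Proof of Theorem~\ref{thm:main}: estimates for the density and the current}\label{sec:density}

In this section we assume \eqref{eq:BA1} and \eqref{eq:BA2}. By \eqref{eq:g.data}, Proposition~\ref{prop:transport} applies to $g$ with $k=K$ and $\mathfrak a\ls\eta$.

\subsection{The echo term}

\begin{lemma}\label{lem:echo}
Let $t\geq1$. Let $B(\theta,\om)$ and $A_\sigma(\theta,\om)$, $0\leq\sigma\leq t$, be smooth functions on $\T\times\R$, measurable in $\sigma$, which vanish for $\om$ outside a fixed bounded interval. Suppose that
\[
|A_\sigma|+|\rd_\om A_\sigma|\leq1,\qquad\sum_{j\leq2}\big(|\rd_\theta^jB|+|\rd_\theta^j\rd_\om B|\big)\leq1,\qquad\int_\T B\ud\theta=0.
\]
Then
\[
\int_0^t\Big|\int_\R A_\sigma(-\sigma\om,\om)\,B(-t\om,\om)\ud\om\Big|\ud\sigma\ls\log^2(2t).
\]
\end{lemma}

\begin{proof}
Write $B=\sum_{m\neq0}B_m(\om)e^{im\theta}$, where $|B_m|+|B_m'|\ls m^{-2}$. For fixed $m$ and $\sigma$, let
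\[
F(\om)=A_\sigma(-\sigma\om,\om)B_m(\om),\qquad\mathcal I_m(\sigma)=\int_\R F(\om)e^{-imt\om}\ud\om.
\]
Clearly $|\mathcal I_m|\ls m^{-2}$. Let $\sigma\geq1$. Translating $\om$ by $2\pi/\sigma$ does not change the first argument of $A_\sigma$ in $\T$. Hence $|F(\om+2\pi/\sigma)-F(\om)|\ls m^{-2}\sigma^{-1}$, and so
\[
|e^{2\pi imt/\sigma}-1|\,|\mathcal I_m(\sigma)|=\Big|\int_\R\big(F(\om+2\pi/\sigma)-F(\om)\big)e^{-imt\om}\ud\om\Big|\ls m^{-2}\sigma^{-1}.
\]
Set $R=|m|t$ and substitute $y=R/\sigma$. Then
\begin{align*}
m^2\int_0^t|\mathcal I_m|\ud\sigma&\ls1+\int_1^t\min\Big\{1,\frac1{\sigma|\sin(\pi R/\sigma)|}\Big\}\ud\sigma\\
&\leq1+\int_1^R\min\Big\{R,\frac1{|\sin\pi y|}\Big\}\frac{\mathrm dy}y\ls\log^2(2R),
\end{align*}
because each interval $[n,n+1]$ contributes $O(n^{-1}\log(2R))$ to the last integral. Summing over $m$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:top}
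For all $t\in[1,T]$ and all $(r,w)$, we have $\big|\int Y^Kg(t,r,w,\lambda)\ud\lambda\big|\ls\eta$.
\end{proposition}

\begin{proof}
\pfstep{Step~1: A formula for $Y^Kg$}
Let $z\in\calK_2$, and let $Z(\tau)$ be the characteristic of $\D$ with $Z(t)=z$. Define
\[
h_\tau(t,z)=(b\Psi)(\tau,Z(\tau)).
\]
In other words, $h_\tau$ solves $\D h_\tau=0$ with data $b\Psi$ at time $\tau$. By Proposition~\ref{prop:transport}(2) and $\ep t\leq1$,
\[
Y^Kg(t,z)=-\int_1^t\tau\,h_\tau(t,z)\,(\rd_tg)(\tau,Z(\tau))\ud\tau+O(\eta).
\]
The factor $\rd_tg$ is almost constant along characteristics. Indeed, \eqref{eq:u} gives $|\rd_tp_1|+|\rd_tp_2|\ls\ep/t$ and $|\rd_tp_3|\ls\ep/t^2$, so that
\[
\D\rd_tg=-\sum_{n=1}^3(\rd_tp_n)W_ng=O(\ep\eta/t).
\]
Moreover $\rd_tg=-\om\rd_qg+O(\ep\eta)$ by Proposition~\ref{prop:transport}(4). Using $1+\log(t/\tau)\leq t/\tau$, we get
\[
(\rd_tg)(\tau,Z(\tau))=-(\om\rd_qg)(t,z)+O(\ep\eta\,t/\tau).
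\]
Since $|h_\tau|\ls\ep$, the error contributes $O(\ep^2t^2\eta)=O(\eta)$ to the integral. Thus
\begin{equation}\label{eq:top}
Y^Kg(t,z)=\int_1^t\tau\,h_\tau(t,z)\,(\om\rd_qg)(t,z)\ud\tau+O(\eta).
\end{equation}

\pfstep{Step~2: Bounds for the two factors}
The translate $u(\cdot+\tau-1,\cdot)$ still satisfies \eqref{eq:u}, and $\|(b\Psi)(\tau)\|_{C^1}\ls\ep$ by \eqref{eq:Psi}. So Proposition~\ref{prop:transport} applies to the translate of $h_\tau$, with $k=1$. Writing $\sigma=t-\tau$, we obtain
\begin{equation}\label{eq:A}
|h_\tau|+|\rd_qh_\tau|+|\rd_lh_\tau|+|(\rd_\om+\sigma\rd_q)h_\tau|\ls\ep.
\end{equation}
Since $K\geq4$, the same proposition gives, for $1\leq j\leq3$,
\begin{equation}\label{eq:B}
|\rd_q^jg|+|\rd_q^{j+1}g|+|\rd_q^j\rd_lg|+|\rd_q^j(\rd_\om+t\rd_q)g|\ls\eta.
\end{equation}

\pfstep{Step~3: Integration in $\lambda$}
Fix $(t,r,w)$. Since $\rd_\lambda\om\neq0$, we can parametrize the line $\lambda\mapsto(r,w,\lambda)$ by $\om$, and write its points as $(q(\om),\om,l(\om))$. The derivatives of $q(\om)$ and $l(\om)$ are uniformly bounded where $(\om,l(\om))\in\calC_2$. For such $\om$, set
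\begin{align*}
A_\sigma(\theta,\om)&=h_{t-\sigma}\big(t,\,q(\om)+\theta+\sigma\om,\,\om,\,l(\om)\big),\\
B(\theta,\om)&=\om|l'(\om)|\,(\rd_qg)\big(t,\,q(\om)+\theta+t\om,\,\om,\,l(\om)\big).
\end{align*}
Extend both by zero to all other $\om$, and put $A_\sigma=0$ for $\sigma>t-1$. The extensions are smooth in $(\theta,\om)$, since $h_\tau$ and $g$ are supported in $\T\times\supp\chi$. The function $B$ has mean zero in $\theta$. By \eqref{eq:A} and \eqref{eq:B}, the functions $A_\sigma/(C\ep)$ and $B/(C\eta)$ satisfy the hypotheses of Lemma~\ref{lem:echo}. Therefore \eqref{eq:top} gives
\[
\Big|\int Y^Kg\ud\lambda\Big|\ls\eta+t\int_0^t\Big|\int_\R A_\sigma(-\sigma\om,\om)B(-t\om,\om)\ud\om\Big|\ud\sigma\ls\eta+\ep\eta\,t\log^2(2t).
\]
This is $O(\eta)$ by \eqref{eq:time}.
\end{proof}

\subsection{Closing the bootstrap}\label{sec:close}
For a smooth function $c$ on $\T\times\calO$ and a function $h$ supported in $\calK_2$, let $\calM[c,h](t,r)=\iint ch\ud w\ud\lambda$.

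\begin{lemma}\label{lem:moments}
The function $(t\rd_t)^i\rd_r^j\calM[c,h]$ is a finite sum of terms $\calM[c',\Gamma^\alpha h]$ with $|\alpha|\leq i+j$ and $\alpha_4\leq i$, where the $c'$ are smooth and independent of $h$. If $j=0$, the only term with $\alpha_4=i$ is $\calM[c,Y^ih]$.
\end{lemma}

\begin{proof}
We have
\[
t\rd_t\calM[c,h]=\calM[c,Yh]+\calM[c,\om\rd_\om h],\qquad\rd_r\calM[c,h]=\calM[\rd_rc,h]+\calM[c,\rd_rh].
\]
Since $\rd_\lambda\om\neq0$, both $\om\rd_\om$ and $\rd_r$ are smooth linear combinations of $\rd_q$, $\rd_l$ and $\rd_\lambda$. Integrating the $\rd_\lambda$ term by parts, we write each of $\calM[c,\om\rd_\om h]$ and $\calM[c,\rd_rh]$ in the form $\calM[c_0,h]+\calM[c_1,\rd_qh]+\calM[c_2,\rd_lh]$. The lemma follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boot}]
Along a characteristic in the support of $g$, we have $\dot\om=\om p_3=O(\ep/t)$ and $l=L+O(\ep)$ with $L$ constant. Together with \eqref{eq:g.data}, this proves the claim about the support.

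By \eqref{eq:moments.g}, $\varrho=\calM[\pi,g]$ and $J=\calM[\pi w,g]$. Write $t^i\rd_t^i$ as a polynomial in $t\rd_t$ and apply Lemma~\ref{lem:moments}. For $i+j\leq K$, all the resulting terms are $O(\eta)$ by Proposition~\ref{prop:transport}(1), except for $\calM[\pi,Y^Kg]$ and $\calM[\pi w,Y^Kg]$. These two are $O(\eta)$ by Proposition~\ref{prop:top}.
\end{proof}

\begin{corollary}\label{cor:exist}
If $\delta$ and $\ep_0$ are small enough, then the solution exists on $[1,T_*]$, and \eqref{eq:BA1}, \eqref{eq:BA2} and the conclusions of Theorem~\ref{thm:boot} hold there. In particular, in the variables $(r,w,L)$,
\begin{equation}\label{eq:known}
\|f(t)\|_{C^k}\ls\eta t^k\quad(k\leq K),\qquad|\rd_t^i\rd_r^jJ|\ls\eta t^{-i}\quad(i+j\leq K).
\end{equation}
\end{corollary}

\begin{proof}
For small $\delta$ and $\ep_0$, the bootstrap assumptions hold at $t=1$ by Lemma~\ref{lem:data} and \eqref{eq:g.data}. Since $\eta=\delta\ep$ and $\ep\log T_*\to0$, Theorem~\ref{thm:boot} strictly improves them. They also keep the support of $f$ in a fixed compact subset of $\{x\neq0\}\times\R^3$. By the local theory and continuity, they hold up to $T_*$. The bound for $f$ follows from Proposition~\ref{prop:transport}(3), because the shift is bounded in $C^K$ by \eqref{eq:u}.
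\end{proof}

\section{Proof of Theorem~\ref{thm:main}: decay of the current}\label{sec:decay}

\subsection{The flow of a frozen potential}
Fix $t_0\in[1,T_*]$, and let
\[
\calX=w\rd_r+\Big(\frac L{r^3}-\frac1{r^2}-\rd_r\varphi(t_0,r)\Big)\rd_w,\qquad\om_0=(-2H|_{t=t_0})^{3/2}.
\]
Let $Q$ be the angle from Definition~\ref{def:variables} for the potential $\varphi(t_0,\cdot)$.

\begin{lemma}\label{lem:frozen}
There is a set $\calU$ in $(r,w,L)$-space, containing $\supp f(t)$ in its interior for every $t\in[1,T_*]$, with the following properties.
\begin{enumerate}
\item The map $(Q,\om_0,L):\calU\to\calK_1$ is a diffeomorphism. It differs by $O(\ep)$ in $C^K$ from the Kepler coordinates of the point $(r,w,\lambda=L)$.
\item In these coordinates $\calX=\Omega(\om_0,L)\rd_Q$, where $\Omega=\om_0+O(\ep)$ in $C^K$. The reflection $w\mapsto-w$ is the map $Q\mapsto-Q$.
\end{enumerate}
\end{lemma}

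\begin{proof}
Use the shifted variables $(q,\om,l)$ at time $t_0$, so that $\om=\om_0$ and $L=l-u(t_0,r)$. By \eqref{eq:u}, the map $(q,\om,l)\mapsto(q,\om,L)$ is $O(\ep)$-close to the identity in $C^K(\calK_2)$. It is therefore invertible over $\calK_1$, and we let $\calU$ be the preimage of $\calK_1$. The claim about the supports follows from Theorem~\ref{thm:boot} and $u=O(\ep)$.

The computation in Proposition~\ref{prop:shift}, applied to the static potential, gives $\calX=\om\rd_q+\rd_ru(t_0,r)V$. This field annihilates $\om$ and $L$. So in the coordinates $(q,\om,L)$ it equals $\nu\rd_q$, where $\nu=\om+\rd_ru(t_0,r)\,Vq$. By \eqref{eq:u}, $\nu=\om+O(\ep)$ in $C^K$. Thus the orbits are periodic, their pericenters are at $q=0$, and
\begin{equation}\label{eq:Q}
Q=\Omega\int_0^q\frac{\mathrm dq'}{\nu(q',\om,L)},\qquad\Omega=2\pi\Big(\int_0^{2\pi}\frac{\mathrm dq'}{\nu(q',\om,L)}\Big)^{-1}.
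\end{equation}
The bounds follow from this formula. The reflection reverses both $q$ and $\calX$, and fixes $\om$ and $L$. Hence $\nu$ is even in $q$, and $Q$ is odd.
\end{proof}

\subsection{The decay estimate}

\begin{proposition}\label{prop:decay}
For $1\leq t\leq T_*/2$ and $j\leq K-1$, we have $|\rd_r^jJ|\ls\eta\,t^{j-K}$.
\end{proposition}

\begin{proof}
For a function $F$ of $r$ or of $(r,w,L)$, let
\[
\|F\|_t=\sum_{|\alpha|\leq K-1}t^{-|\alpha|}\|\rd^\alpha F\|_{L^\infty}.
\]
Then $\|FG\|_t\ls\|F\|_t\|G\|_t$. By \eqref{eq:known}, $\|f(t)\|_t+\|J(t)\|_t\ls\eta$ and $\|\rd_wf(t)\|_t\ls\eta t$. Define
\[
d(t)=\min\{t,T_*-t\},\qquad\mu=\sup_{1\leq t\leq T_*}d(t)^K\|J(t)\|_t<\infty.
\]
It is enough to prove $\mu\ls\eta$. Since $\eta T_*$ is small, this follows once we show, for every $t_0\in[1,T_*]$ and with $d=d(t_0)$, that
\begin{equation}\label{eq:goal}
\|J(t_0)\|_{t_0}\ls(\eta+\eta T_*\mu)\,d^{-K}.
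\end{equation}
This is clear if $d\leq2$, so let $d>2$. For $|\sigma|\leq d/2$, the time $t_0+\sigma$ lies in $[1,T_*]$, is comparable to $t_0$, and satisfies $d(t_0+\sigma)\geq d/2$.

Fix a Schwartz function $\kappa$ such that $\widehat\kappa(\xi)=\int\kappa(\sigma)e^{-i\sigma\xi}\ud\sigma$ equals $1$ near $\xi=0$ and vanishes for $|\xi|\geq\frac12\min_{\calC_1}\om$. We estimate
\[
\overline J=\int_{|\sigma|\leq d/2}\kappa(\sigma)J(t_0+\sigma)\ud\sigma
\]
in two ways.

\pfstep{Step~1: $\overline J$ is close to $J(t_0)$}
By \eqref{eq:known} and Taylor's theorem, for $j\leq K-1$ and $|\sigma|\leq d/2$,
\[
\rd_r^jJ(t_0+\sigma)=\sum_{i<K-j}\frac{\sigma^i}{i!}\rd_t^i\rd_r^jJ(t_0)+O\big(\eta|\sigma|^{K-j}t_0^{j-K}\big).
\]
Since $\widehat\kappa=1$ near $0$, the integral $\int_{|\sigma|\leq d/2}\kappa(\sigma)\sigma^i\ud\sigma$ is $1+O(d^{-K})$ for $i=0$, and $O(d^{-K})$ for $1\leq i<K$. As $d\leq t_0$, we conclude that
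\begin{equation}\label{eq:Taylor}
\|\overline J-J(t_0)\|_{t_0}\ls\eta\,d^{-K}.
\end{equation}

\pfstep{Step~2: The frozen current has a frequency gap}
For $F$ supported in $\calU$, the frozen flow is given by $e^{-\sigma\calX}F=F(Q-\sigma\Omega,\om_0,L)$. By Lemma~\ref{lem:frozen},
\begin{equation}\label{eq:flow}
\|e^{-\sigma\calX}F\|_{t_0}\ls\jap\sigma^{K-1}\|F\|_{t_0}\qquad\hbox{for all }\sigma\in\R.
\end{equation}
Let $J^\flat(\sigma)=\pi\iint w\,e^{-\sigma\calX}f(t_0)\ud w\ud L$, and expand $f(t_0)=\sum_mf_m(\om_0,L)e^{imQ}$. Since $\widehat\kappa(m\Omega)=0$ for $m\neq0$,
\[
\int_\R\kappa(\sigma)\,e^{-\sigma\calX}f(t_0)\ud\sigma=\sum_m\widehat\kappa(m\Omega)f_me^{imQ}=f_0(\om_0,L).
\]
The right-hand side is even in $w$, so $\int_\R\kappa J^\flat\ud\sigma=0$. By \eqref{eq:flow} and the rapid decay of $\kappa$,
\begin{equation}\label{eq:gap}
\Big\|\int_{|\sigma|\leq d/2}\kappa(\sigma)J^\flat(\sigma)\ud\sigma\Big\|_{t_0}=\Big\|\int_{|\sigma|>d/2}\kappa(\sigma)J^\flat(\sigma)\ud\sigma\Big\|_{t_0}\ls\eta\,d^{-K}.
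\end{equation}

\pfstep{Step~3: Comparison with the frozen current}
By \eqref{eq:field} we have $\rd_t\rd_r\varphi=-J/r^2$. So \eqref{eq:radial} can be written as
\[
(\rd_t+\calX)f=-\frac1{r^2}\Big(\int_{t_0}^tJ(t',r)\ud t'\Big)\rd_wf.
\]
For $|t-t_0|\leq d/2$, the right-hand side is supported in $\calU$, and its $\|\cdot\|_{t_0}$ norm is $O(|t-t_0|\,\mu d^{-K}\eta T_*)$. Duhamel's formula and \eqref{eq:flow} give
\[
\|J(t_0+\sigma)-J^\flat(\sigma)\|_{t_0}\ls\jap\sigma^{K+1}\eta T_*\mu\,d^{-K}\qquad\hbox{for }|\sigma|\leq d/2.
\]
Integrating against $\kappa$ and using \eqref{eq:gap}, we get $\|\overline J\|_{t_0}\ls(\eta+\eta T_*\mu)d^{-K}$. Together with \eqref{eq:Taylor}, this proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: putting everything together}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\pfstep{Step~1: Smooth data}
The interval $0\leq s\leq\Tf$ corresponds to $1\leq t\leq T_*/2$, and $t$ is comparable to $\jap s$. Parts (1) and (2) follow from Corollary~\ref{cor:exist}, since $(r,w,L)$ are smooth functions of $(x,v)$ near the support.

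For (3), let $Q=Q_{\Tf}$ be the angle of Lemma~\ref{lem:frozen} with $t_0=\Tf+1$, and let $(q,\om,l)$ be the shifted variables at time $t$. By that lemma and \eqref{eq:u}, the map $(q,\om,l)\mapsto(Q,\om,L)$ is $O(\ep)$-close to the identity in $C^K$, on a fixed neighborhood of $\calK_0$ that contains the support. It also leaves $\om$ unchanged. Hence $(Q,\om,L)$ are coordinates there, and
\[
f=g\big(t,\,q(Q,\om,L),\,\om,\,l(Q,\om,L)\big),
\]
where $q(\cdot)$ and $l(\cdot)$ have bounded derivatives up to order $K$. By the chain rule, $\rd_Q^{i_1}\rd_\om^{i_2}\rd_L^{i_3}f$ involves at most $i_2$ derivatives of $g$ in $\om$. Since $H=-\frac12\om^{2/3}$, part (3) follows from Proposition~\ref{prop:transport}(3).

For (4), recall that $J$ is supported in $I$. The last formula in \eqref{eq:field} and Proposition~\ref{prop:decay} give, for all $r>0$,
\[
|\rd_t\varphi|\ls\eta\,t^{-(N+1)},\qquad|\rd_r^j\rd_t\varphi|=|\rd_r^{j-1}(r^{-2}J)|\ls\eta\,t^{-(N+2-j)}\quad(1\leq j\leq N).
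\]

\pfstep{Step~2: Data of class $C^{N+1}$}
The proof of Lemma~\ref{lem:data} does not require smoothness, so we can mollify $\fin$ in $(r,w,L)$. At small mollification scales, the new data have size $O(\delta\ep)$ and satisfy \eqref{eq:support} with the parameters $\mathfrak c_0/2,\mathfrak h_0/2,\mathfrak l_1/2,2\mathfrak l_2$. After decreasing $\delta$, Step~1 applies to them with uniform constants.

For fixed $\ep$, Proposition~\ref{prop:transport} and \eqref{eq:u} bound the corresponding solutions uniformly in $C^{N+1}$ of all variables, and their supports lie in a fixed compact set. A subsequence converges in $C^N$ to a classical solution with data $\fin$. By the local theory, this is the unique solution and it is of class $C^{N+1}$. By \eqref{eq:field} and \eqref{eq:Q}, the functions $\rd_r^j\rd_s\varphi$ with $j\leq N$ converge uniformly, and the coordinates in (3) converge in $C^N$. So (2), (3) and (4) pass to the limit.
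\end{proof}

\end{document}
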